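# A short proof of posterior contraction for scalar diffusions observed at high frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abraham (Bernoulli, 2019) proved that posteriors for the periodic drift of a scalar diffusion, observed $n$ times with step $\Delta$, contract at rate $(n\Delta)^{-s/(1+2s)}\sqrt{\log(n\Delta)}$. We give a short, self-contained proof of both parts of his theorem. It rests on one exponential estimate, obtained from a linear ordinary differential equation and Itô's formula. It needs no mixing estimates, Markov chain concentration, chaining, moduli of continuity or Kullback–Leibler bounds. It also weakens the sampling condition and gives an exponential bound on the posterior mass outside the contraction ball.

## 1. The theorem

### Setting

The setting is that of [1]. Consider
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t .$$
The coefficient $\sigma$ is known, $C^2$ and 1-periodic, with $0<\sigma_L\le\sigma\le\sigma_U$. The drift lies in
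$$\Theta=\{b\in C^1(\mathbb R):\ b\text{ is 1-periodic},\ \|b\|_\infty+\|b'\|_\infty\le K_0\}.$$
The letters $c,C$ denote positive constants that depend only on $K_0,\sigma_L,\sigma_U$ and may change from line to line. The norms of $L^2[0,1]$ and $L^1[0,1]$ are $\|\cdot\|$ and $\|\cdot\|_1$.

The initial value $X_0\in[0,1)$ is drawn from the invariant density of $X$ modulo 1,
$$\pi_b(x)\ \propto\ \frac1{\sigma^2(x)}\int_x^{x+1}\exp\Big(-\int_x^y\frac{2b}{\sigma^2}\Big)\,dy .$$
This formula shows directly that $\pi_b$ is periodic and that
$$c\le\pi_b\le C,\qquad \tfrac12(\sigma^2\pi_b)'-b\pi_b\ \text{ is constant}.\tag{1}$$
Write $P_b$ and $E_b$ for the law of $X$ and the corresponding expectation.

We observe $X^{(n)}=(X_0,X_\Delta,\dots,X_{n\Delta})$. Put $T=n\Delta$, and assume throughout that $\Delta\le1\le T$. If $p_b$ is the density of $X^{(n)}$ and $\Pi$ is a prior on $\Theta$, the posterior is
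$$\Pi(\mathcal A\mid X^{(n)})=\frac{\int_{\mathcal A}p_b(X^{(n)})\,d\Pi(b)}{\int_\Theta p_b(X^{(n)})\,d\Pi(b)} .$$
As in [1], we assume that the likelihood is jointly measurable and that the sets whose prior mass we take are measurable.

Let $S_0\subset S_1\subset\cdots$ be the periodised Meyer wavelet spaces. Their union is dense in $L^2[0,1]$, and $\dim S_m=2^m$. Let $Q_m$ be the orthogonal projection onto $S_m$. For $s\ge1$ the $B^s_{2,\infty}$ ball is
$$\Theta_s(A_0)=\Big\{b\in\Theta:\ \Big|\int_0^1b\Big|+\sup_{l\ge0}2^{ls}\|Q_{l+1}b-Q_lb\|\le A_0\Big\}.$$
Summing a geometric series gives
$$\|b-Q_mb\|\le2A_02^{-ms}\qquad\text{for } b\in\Theta_s(A_0).\tag{2}$$

### Statement

Put
$$\varepsilon_n=T^{-s/(1+2s)}\sqrt{\log T},\qquad \rho_n=\max(\varepsilon_n,\sqrt\Delta).$$

**Theorem 1.** *Let $b_0\in\Theta_s(A_0)$, $\Delta=\Delta_n\le1$ and $T\to\infty$. Assume one of the following, where all named constants are positive.*

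**(A)** *The prior is $\Pi=\sum_{m\ge1}h(m)\Pi_m$, with $\Pi_m(S_m\cap\Theta)=1$. For all $m$ and all $0<\varepsilon\le\varepsilon_*$,*
$$B_1e^{-\beta_12^m}\le h(m)\le B_2e^{-\beta_22^m},\qquad \Pi_m\big(\|b-Q_mb_0\|\le\varepsilon\big)\ge(\zeta\varepsilon)^{2^m}.$$

**(B)** *The prior $\Pi=\Pi^{(n)}$ gives mass one to $\Theta_s(A_0)$. For integers $j_n$ with $L_1T^{1/(1+2s)}\le2^{j_n}\le L_2T^{1/(1+2s)}$,*
$$\Pi\big(\|Q_{j_n}b-Q_{j_n}b_0\|\le\varepsilon_n\big)\ge(\zeta\varepsilon_n)^{2^{j_n}}.$$

*Then there is a constant $M$ such that, for all large $n$,*
$$E_{b_0}\,\Pi\big(\|b-b_0\|>M\rho_n\mid X^{(n)}\big)\le e^{-T\rho_n^2}.$$
*Besides $K_0,\sigma_L,\sigma_U$, the constant $M$ depends only on $\beta_2$ in case (A), and only on $L_2$ in case (B).*

### Previous results and what is new

Abraham [1, Theorem 1] proved, in both cases, that $\Pi(\|b-b_0\|\le M\varepsilon_n\mid X^{(n)})\to1$ in $P_{b_0}$-probability. He assumed in addition that
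$$\Delta\to0,\qquad n\Delta^2\log(1/\Delta)\le L_0 .$$
Under these assumptions $T\Delta\to0$ while $T\varepsilon_n^2\to\infty$, so $\rho_n=\varepsilon_n$ for large $n$. His theorem therefore follows from Theorem 1 by Markov's inequality.

The proof in [1] is the only earlier one I know. It follows the testing method of Ghosal, Ghosh and van der Vaart [4], with tests built from a concentrated estimator as in Giné and Nickl [5]. It occupies three sections and two appendices, and uses twenty auxiliary statements. Related contraction theorems cover continuous observation [10, 11], low-frequency observation [12], and a multidimensional diffusivity at high frequency [6].

**The main contribution here is the shorter proof.** Lemma 2 is an exponential estimate. Two substitutions in it give a change-of-measure inequality and a test between two fixed drifts (Lemma 3). A sum over a lattice then bounds the posterior for an arbitrary prior (Proposition 4). Beyond well-posedness of the model, the only stochastic calculus used is Itô's formula and isometry, the exponential martingale of a bounded integrand, and Girsanov's theorem for a bounded change of drift [7]. No lemma of [1] is used.

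The conclusion is also stronger. The bound is exponential, and the rate $\varepsilon_n$ holds whenever $\Delta\le\varepsilon_n^2$. For $\Delta=n^{-\alpha}$ this allows $2s/(4s+1)\le\alpha<1$, whereas [1] requires $1/2<\alpha<1$. Part of the intermediate sampling regime left open in [1] is thus covered.

The ingredients have precedents.

- The least-squares contrast is that of Comte, Genon-Catalot and Rozenholc [3], also used in [1].
- Combining the Poisson equation with Itô's formula is classical; see [11] for its use with periodic diffusions.
- Building a test from local tests goes back to Le Cam [9] and Birgé [2].
- Ning, Jeong and Ghosal [13] extend a test from a point to a neighbourhood by Cauchy–Schwarz.
- Transferring a bound from the prior predictive law to the true law is the idea of Kleijn's remote contiguity [8].

## 2. One exponential estimate

Put
$$\bar X_t=X_{\Delta\lfloor t/\Delta\rfloor},\qquad \delta_t=\min(1,|X_t-\bar X_t|),\qquad R=1+T\Delta .$$
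Under $P_a$, the letter $W$ denotes the Brownian motion driving the equation with drift $a$. The filtration is $(\mathcal F_t)$.

**Lemma 2.** *Let $a\in\Theta$, and let $g$ be continuous and 1-periodic. Let $H,V$ be bounded progressively measurable processes with*
$$V_t+2H_t^2\le g(X_t)+\delta_t^2\qquad(0\le t\le T).\tag{3}$$
*Then $Y=\int_0^TH_t\,dW_t+\int_0^TV_t\,dt$ satisfies*
$$\log E_ae^Y\le T\int_0^1g\,\pi_a+CT\|g\|_1^2+CR .$$

*Proof.* **Step 1: the Poisson equation.** For $(q,m)\in\mathbb R^2$, let $u\in C^2(\mathbb R)$ solve
$$\tfrac12\sigma^2u''+au'=g-m,\qquad u(0)=0,\quad u'(0)=q .$$
This solution is 1-periodic exactly when $u(1)=0$ and $u'(1)=q$. These conditions are two linear equations in $(q,m)$, and the case $g=0$ is the associated homogeneous system.

Suppose that $u$ is periodic. Multiply the differential equation by $\pi_a$ and integrate by parts over $[0,1]$. By (1) the left side gives zero, so $m=\int_0^1g\pi_a$. Moreover $u'$ vanishes at some $x_0$, so
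$$u'(x)=\int_{x_0}^x\frac{2(g(y)-m)}{\sigma^2(y)}\exp\Big(-\int_y^x\frac{2a}{\sigma^2}\Big)\,dy\qquad(x_0\le x\le x_0+1).$$
Hence every periodic solution satisfies
$$m=\int_0^1g\,\pi_a,\qquad\|u'\|_\infty\le C\|g\|_1 .\tag{4}$$
For $g=0$ this forces $(q,m)=0$. The linear system is therefore nonsingular, and a periodic solution $u$ exists for every $g$. Fix it.

**Step 2: Itô's formula.** We have
$$\int_0^Tg(X_t)\,dt=Tm+u(X_T)-u(X_0)-\int_0^T(\sigma u')(X_t)\,dW_t .$$
Since $u$ is periodic and $T\ge1$,
$$|u(X_T)-u(X_0)|\le\|u'\|_\infty\le1+T\|u'\|_\infty^2 .$$
Put $G_t=H_t-(\sigma u')(X_t)$, so that $-2H_t^2\le-G_t^2+2\sigma_U^2\|u'\|_\infty^2$. Then (3) and (4) give
$$Y\le Tm+1+CT\|g\|_1^2+U+Z,\tag{5}$$
where
$$U=\int_0^TG_t\,dW_t-\int_0^TG_t^2\,dt,\qquad Z=\int_0^T\delta_t^2\,dt .$$
Here $e^{2U}$ is the terminal value of the exponential martingale with bounded integrand $2G$. Thus $E_ae^{2U}=1$.

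**Step 3: discretisation.** Write $Z=\sum_{k=0}^{n-1}Z_k$, where $Z_k=\int_{k\Delta}^{(k+1)\Delta}\delta_t^2\,dt\in[0,1]$. For $k\Delta\le t<(k+1)\Delta$, Itô's isometry gives
$$E_a[\delta_t^2\mid\mathcal F_{k\Delta}]\le2K_0^2\Delta^2+2\sigma_U^2\Delta\le C\Delta .$$
Since $e^{2x}\le1+7x$ on $[0,1]$, we get $E_a[e^{2Z_k}\mid\mathcal F_{k\Delta}]\le1+C\Delta^2$. Successive conditioning yields $E_ae^{2Z}\le e^{Cn\Delta^2}=e^{CT\Delta}$.

By Cauchy–Schwarz, $E_ae^{U+Z}\le e^{CT\Delta}$. Together with (5), this proves the lemma. ∎

## 3. Comparing two drifts

The least-squares contrast
$$\gamma(b)=\sum_{k=0}^{n-1}\Big[\Delta\,b(X_{k\Delta})^2-2b(X_{k\Delta})\big(X_{(k+1)\Delta}-X_{k\Delta}\big)\Big]=\int_0^Tb(\bar X_t)^2\,dt-2\int_0^Tb(\bar X_t)\,dX_t$$
is a function of the data $X^{(n)}$.

**Lemma 3.** *For all $a,b\in\Theta$ and every measurable function $F$ of the data with $0\le F\le1$,*
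$$(E_bF)^2\le e^{CR+CT\|b-a\|^2}\,E_aF,\tag{6}$$
$$P_a\big(\gamma(b)\le\gamma(a)\big)\le e^{CR-cT\|b-a\|^2}.\tag{7}$$

*Proof.* Put $f=b-a$. Since $\|f\|\le2K_0$, we have $\|f^2\|_1^2=\|f\|^4\le C\|f\|^2$.

**Proof of (6).** By Girsanov's theorem, the density of $P_b$ with respect to $P_a$ for the whole path on $[0,T]$ is
$$\Lambda=\frac{\pi_b}{\pi_a}(X_0)\,\exp\Big(\int_0^T\frac f\sigma(X_t)\,dW_t-\frac12\int_0^T\frac{f^2}{\sigma^2}(X_t)\,dt\Big).$$
By (1), $\Lambda^2\le Ce^Y$, where $Y$ is formed from $H_t=2(f/\sigma)(X_t)$ and $V=0$. Lemma 2 with $g=8f^2/\sigma_L^2$ gives $E_a\Lambda^2\le e^{CR+CT\|f\|^2}$. Finally, Cauchy–Schwarz and $F^2\le F$ give
$$(E_bF)^2=(E_a[\Lambda F])^2\le E_a\Lambda^2\cdot E_aF .$$

**Proof of (7).** Let $0<\lambda\le\min\{1/(32\sigma_U^2),\,1/(3K_0^2)\}$. Under $P_a$, the variable $Y=\lambda(\gamma(a)-\gamma(b))$ has the form in Lemma 2, with
$$H_t=2\lambda\,\sigma(X_t)f(\bar X_t),\qquad V_t=\lambda\Big[2f(\bar X_t)\big(a(X_t)-a(\bar X_t)\big)-f(\bar X_t)^2\Big].$$
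Elements of $\Theta$ are $K_0$-Lipschitz and 1-periodic. Therefore
$$|a(X_t)-a(\bar X_t)|\le K_0\delta_t,\qquad f(X_t)^2\le2f(\bar X_t)^2+8K_0^2\delta_t^2 .$$
Using $2xy\le x^2/2+2y^2$ and $2H_t^2\le\lambda f(\bar X_t)^2/4$, we obtain
$$V_t+2H_t^2\le-\frac\lambda4f(\bar X_t)^2+2\lambda K_0^2\delta_t^2\le-\frac\lambda8f(X_t)^2+3\lambda K_0^2\delta_t^2 .$$
So (3) holds with $g=-\lambda f^2/8$. Lemma 2 and the lower bound in (1) give
$$P_a(Y\ge0)\le E_ae^Y\le\exp\big(CR-(c\lambda-C\lambda^2)\,T\|f\|^2\big),$$
with $c,C$ independent of $\lambda$. Fixing $\lambda$ so that also $\lambda\le c/(2C)$ proves (7). ∎

## 4. A posterior bound for every prior

**Proposition 4.** *Let $\Pi$ be a prior on $\Theta$, let $b_0\in\Theta$, and let $\varepsilon,r>0$. Let $S\subset L^2[0,1]$ be a linear subspace of finite dimension $D$. Let $\Theta'\subset\Theta$ be a measurable set whose elements are all within distance $\varepsilon$ of $S$. Put*
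$$\mathcal A=\{b\in\Theta:\|b-b_0\|>r\},\qquad\mathcal B=\{b\in\Theta:\|b-b_0\|\le\varepsilon\}.$$
*Then*
$$\Pi(\mathcal B)\,\big[E_{b_0}\Pi(\mathcal A\mid X^{(n)})\big]^2\le e^{C(R+T\varepsilon^2)}\Big(\Pi(\Theta\setminus\Theta')+e^{CD-cTr^2}\Big).\tag{8}$$

*Proof.* **Step 1: a test.** Let $Q$ be the orthogonal projection onto $S$, and identify $S$ isometrically with $\mathbb R^D$. Partition $\mathcal A\cap\Theta'$ into the cells
$$\mathcal A_z=\Big\{b\in\mathcal A\cap\Theta':\ \sqrt T\,Q(b-b_0)\in z+[-\tfrac12,\tfrac12)^D\Big\},\qquad z\in\mathbb Z^D .$$
Choose a point $b_z$ in each nonempty cell. Every point of the cube centred at $z$ has Euclidean norm at least $|z|/2$. Hence
$$T\|b_z-b_0\|^2\ge\max\big(Tr^2,|z|^2/4\big)\ge Tr^2/2+|z|^2/8 .\tag{9}$$
Splitting $b-b_z$ into its components in $S$ and $S^\perp$ gives
$$T\|b-b_z\|^2\le D+4T\varepsilon^2\qquad(b\in\mathcal A_z).\tag{10}$$

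Let $\phi=1$ if $\gamma(b_z)\le\gamma(b_0)$ for at least one of the countably many $b_z$, and let $\phi=0$ otherwise. By (7), (9) and a union bound,
$$E_{b_0}\phi\le e^{CR-cTr^2/2}\sum_{z\in\mathbb Z^D}e^{-c|z|^2/8}=e^{CR-cTr^2/2}\Big(\sum_{k\in\mathbb Z}e^{-ck^2/8}\Big)^D .$$

Now let $b\in\mathcal A_z$. If $\phi=0$, then $\gamma(b_0)\le\gamma(b_z)$. Apply (6) and (10) to pass from $b$ to $b_z$, and then apply (7) under $P_{b_z}$:
$$\big(E_b(1-\phi)\big)^2\le e^{C(R+D+T\varepsilon^2)}P_{b_z}\big(\gamma(b_0)\le\gamma(b_z)\big)\le e^{C(R+D+T\varepsilon^2)-cTr^2}.$$
After renaming constants, we have shown that
$$E_{b_0}\phi\le\eta,\qquad E_b(1-\phi)\le\eta\quad(b\in\mathcal A\cap\Theta'),\qquad\text{where }\ \eta=e^{C(R+D+T\varepsilon^2)-cTr^2}.$$

**Step 2: Bayes' formula.** The posterior is defined almost surely under the mixture $\int P_b\,d\Pi(b)$. It is therefore defined almost surely under every $P_b$, because these laws are equivalent on $[0,T]$. Put $F=(1-\phi)\,\Pi(\mathcal A\mid X^{(n)})$. The definition of the posterior and Fubini's theorem give
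$$\int_\Theta E_bF\,d\Pi(b)=\int_{\mathcal A}E_b(1-\phi)\,d\Pi(b)\le\Pi(\Theta\setminus\Theta')+\eta .$$
For each $b\in\mathcal B$, inequality (6) gives $(E_{b_0}F)^2\le e^{C(R+T\varepsilon^2)}E_bF$. Integrating over $\mathcal B$,
$$\Pi(\mathcal B)\,(E_{b_0}F)^2\le e^{C(R+T\varepsilon^2)}\big(\Pi(\Theta\setminus\Theta')+\eta\big).$$
Finally, $\Pi(\mathcal A\mid X^{(n)})\le\phi+F$ and $(E_{b_0}\phi)^2\le E_{b_0}\phi\le\eta$, so
$$\big[E_{b_0}\Pi(\mathcal A\mid X^{(n)})\big]^2\le2\eta+2(E_{b_0}F)^2 .$$
Multiplying by $\Pi(\mathcal B)\le1$ gives (8). Numerical factors are absorbed into $e^{CR}$, since $R\ge1$. ∎

## 5. Proof of Theorem 1

In this section $c,C$ are the constants of (8), and all statements are for large $n$. Put $N=T^{1/(1+2s)}$ and $v=T\rho_n^2$. Then
$$\varepsilon_n=N^{-s}\sqrt{\log T},\qquad T\varepsilon_n^2=N\log T\le v,\qquad R\le2v,\qquad v\to\infty .$$
We apply Proposition 4 with $\varepsilon=3\varepsilon_n$ and $r=M\rho_n$. Thus $R+T\varepsilon^2\le11v$.

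**Prior mass.** In case (B) let $j=j_n$. In case (A) choose $j$ with $N\le2^j<2N$, and set $L_1=1$, $L_2=2$. By (2),
$$\|b-Q_jb\|\le2A_0(L_1N)^{-s}\le\varepsilon_n\qquad\text{for all }b\in\Theta_s(A_0).\tag{11}$$
The triangle inequality and the hypotheses on the prior now give
$$\Pi(\mathcal B)\ge B_1\big(e^{-\beta_1}\zeta\varepsilon_n\big)^{2^j}\ \text{ in case (A)},\qquad\Pi(\mathcal B)\ge(\zeta\varepsilon_n)^{2^j}\ \text{ in case (B)}.$$
Since $T\varepsilon_n\to\infty$, in both cases $\Pi(\mathcal B)\ge T^{-2^j}\ge e^{-L_2v}$. With $\omega=11C+L_2$, inequality (8) becomes
$$\big[E_{b_0}\Pi(\mathcal A\mid X^{(n)})\big]^2\le e^{\omega v}\Big(\Pi(\Theta\setminus\Theta')+e^{CD-cM^2v}\Big).\tag{12}$$

**Choice of $S$ and $\Theta'$.** We arrange that, for a constant $L$,
$$D\le Lv,\qquad\Pi(\Theta\setminus\Theta')\le e^{-(\omega+3)v}.\tag{13}$$

In case (B) take $S=S_j$, $\Theta'=\Theta_s(A_0)$ and $L=L_2$. This choice is allowed by (11), and $\Pi(\Theta\setminus\Theta')=0$.

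In case (A) let $L=2(\omega+4)/\beta_2$, and choose $l$ with $Lv/2<2^l\le Lv$. Take $S=S_l$ and $\Theta'=S_l\cap\Theta$. Then
$$\Pi(\Theta\setminus\Theta')\le\sum_{m>l}B_2e^{-\beta_22^m}\le\frac{B_2}{1-e^{-\beta_2}}\,e^{-(\omega+4)v}\le e^{-(\omega+3)v}.$$

**Conclusion.** Define $M>0$ by $cM^2=CL+\omega+3$. It has the dependence stated in the theorem. By (12) and (13),
$$\big[E_{b_0}\Pi(\mathcal A\mid X^{(n)})\big]^2\le2e^{-3v}\le e^{-2v}.$$
Taking square roots proves Theorem 1. ∎

## 6. Comparison with the original proof

The table shows what replaces each part of [1]. Numbers in the left column refer to the arXiv version.

| In [1] | Here |
|---|---|
| A mixing-time bound and a Bernstein inequality for Markov chains (Theorems 6–7) | A linear differential equation and Itô's formula (Lemma 2, Steps 1–2) |
| A modulus of continuity, via the scale function, a time change, Dudley's theorem and Gaussian concentration (Lemmas 8–10, 12) | The second moment of one increment (Lemma 2, Step 3) |
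| Concentration of a minimum-contrast estimator, with uniform comparison of norms and two chaining arguments (Theorem 11, Lemma 13) | The two-point bound (7) and a sum over $\mathbb Z^D$ |
| Kullback–Leibler and variance bounds, diffusion bridges, stability of $\pi_b$, and an evidence lower bound (Section 5, Lemmas 21–24) | Inequality (6), integrated over $\mathcal B$ |

Two observations account for most of the saving. First, a function of the discrete data is also a function of the path, so (6) can be applied to the posterior itself. The discrete likelihood never has to be estimated. Second, (6) extends a test from one drift to a whole cell, so every stochastic estimate involves only two fixed drifts.

The argument also avoids the variance tensorisation in [1, Lemma 23]. Its proof in the arXiv version treats alternate summands of the log-likelihood as independent, which does not follow from the Markov property. The proof above shows that the theorem is unaffected.

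**Two details of the statement.** In [1] the small-ball hypothesis of case (A) is written for all $\varepsilon>0$. It can hold only for $\varepsilon\le1/\zeta$, which is why we assume it only for small $\varepsilon$.

In case (B), [1] does not list the fixed constants $L_1,L_2$ among the arguments of $M$. Some dependence on them is unavoidable. To see this, take $\sigma=1$, $b_0=0$, $\zeta=1$ and $L_2=2L_1$. Give prior mass $\varepsilon_n^{2^{j_n}}$ to $b_0$ and the rest to the constant drift $b_1=2M\varepsilon_n$. Under $P_{b_0}$, the log-likelihood ratio of $b_1$ to $b_0$ is
$$b_1(X_T-X_0)-Tb_1^2/2=-(2M^2+o_P(1))\,T\varepsilon_n^2 .$$
The log prior odds are at least $(L_1/3+o(1))\,T\varepsilon_n^2$. If $L_1>6M^2$, the posterior therefore concentrates on $b_1$, which lies outside the ball of radius $M\varepsilon_n$.
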